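\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\Bun{\mathrm{Bun}}
\def\Hck{\mathrm{Hck}}
\def\Gr{\mathrm{Gr}}
\def\CT{\mathrm{CT}}
\def\Rep{\mathrm{Rep}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathrm{RHom}}
\def\End{\mathrm{End}}
\def\std{\mathrm{std}}
\def\St{\mathrm{St}}
\def\D{\mathrm{D}}
\def\DD{\mathbb{D}}

\title{The Range of Zelevinsky Duality on Basic Local Shtuka Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\textbf{Abstract.} To a supercuspidal representation $\pi$ we attach one threshold for each maximal parabolic subgroup. We prove that Zelevinsky duality holds on the $\pi$-isotypic cohomology of the basic local shtuka space of type $\mu$ whenever $\mu$ lies below these thresholds. This contains the theorems of Hamann \cite{Ham} and Wu \cite{Wu}, and does not require Hodge-Newton reducibility. We prove the converse when the connected centralizer of the Fargues-Scholze parameter of $\pi$ is a torus, and a weaker converse for all $\pi$. For inner forms of $\GL_n$ we compute the thresholds and list all pairs $(\pi,\mu)$ for which duality holds.
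\tableofcontents

\section*{Notation}
\begin{enumerate}
\item $F/\mathbb{Q}_p$ is a finite extension with uniformizer $\varpi$, residue cardinality $q$, Galois group $\Gamma$ and Weil group $W_F$. We put $\Lambda=\overline{\mathbb{Q}}_\ell$ for some $\ell\neq p$. We fix an isomorphism $\Lambda\simeq\mathbb{C}$, which also fixes $\sqrt q$.
\item $G/F$ is connected, reductive and quasi-split, with Borel pair $T\subset B$ and dual group $\hat G$.
\item The letter $i$ denotes a $\Gamma$-orbit of simple roots, and $P_i=M_iU_i$ is the corresponding standard maximal parabolic. We let $\omega_i\in X^*(T)_{\mathbb{Q}}$ be the sum of the fundamental weights indexed by $i$. It is a positive multiple of the character $\det \mathrm{Lie}\,U_i$ of $M_i$.
\item For $b$ in the Kottwitz set $B(G)$, we have the $G$-bundle $\mathcal{E}_b$ on the Fargues-Fontaine curve, the $\sigma$-centralizer $J_b$, the stratum $j_b:\Bun_G^b\to\Bun_G$, and the invariant $\kappa(b)\in\pi_1(G)_\Gamma$. For $G=\mathbb{G}_m$ we have $\deg\mathcal{E}_b=-\kappa(b)$.
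\item We let $c_i(b)\in(0,1]$ be the number congruent to $\langle\omega_i,\xi\rangle$ modulo $\mathbb{Z}$, where $\xi\in X_*(T)$ is any lift of $\kappa(b)$.
\item We use the six operations with $\Lambda$-coefficients obtained from \cite{Sch}, as in \cite{HHS}. The category $\D(\Bun_G)$ is then the lisse-\'etale category of \cite{FS}. A sheaf is \emph{finite} if it has finitely many non-zero stalks, each with total cohomology of finite length.
\item For $V\in\Rep(\hat G)$, we write $\mathcal{S}_V$ for the Satake sheaf and $T_V$ for the Hecke operator. If $V=V_\mu$ has highest weight $\mu$, we write $T_\mu$. As in \cite{Ham}, $T_\mu$ lowers $\kappa$ by the class of $\mu$.
\item $\CT_i:\D(\Bun_G)\to\D(\Bun_{M_i})$ is the normalized constant term functor $\CT_{P_i!}$ of \cite{HHS}. Up to a shift and a twist by a square root of the modulus character, it is $\mathfrak{q}_!\mathfrak{p}^*$ for the diagram $\Bun_G\xleftarrow{\mathfrak p}\Bun_{P_i}\xrightarrow{\mathfrak q}\Bun_{M_i}$.
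\item For an $M_i$-bundle $\mathcal{F}$ we set $\deg_i\mathcal{F}=\deg(\omega_{i*}\mathcal{F})\in\mathbb{Q}$. We write $\CT_i^y$ for the restriction of $\CT_i$ to the open and closed locus $\deg_i=y$.
\item For a reductive group $H/F$, $H(F)^1$ is the common kernel of the unramified characters of $H(F)$.
\end{enumerate}

\section{Introduction}
Let $b\in B(G)$ be basic, and let $\mu\in X_*(T)$ be dominant with reflex field $E$. Let $b'$ be the basic element with $\kappa(b')=\kappa(b)-\mu$. For a smooth representation $\pi$ of $J_b(F)$, the $\pi$-isotypic cohomology of the space of modifications $\mathcal{E}_b\dashrightarrow\mathcal{E}_{b'}$ bounded by $\mu$ is the complex of $J_{b'}(F)\times W_E$-modules
\[ R_\mu(\pi):=j_{b'}^*T_\mu j_{b!}\pi \]
(see \cite[Section IX.3]{FS}). This notation covers both complexes studied in \cite{Ham}. If $b\in B(G,\mu)$, then $R\Gamma_c(G,b,\mu)[\rho]=R_\mu(\rho)$ for a representation $\rho$ of $J_b(F)$. For a representation $\pi$ of $G(F)$ we have $R\Gamma_c(G,b,\mu)[\pi]=R_{\mu^{-1}}(\pi)$, where $\mu^{-1}=-w_0\mu$.

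Write $\DD$ for the derived Zelevinsky involution $\RHom(-,C_c^\infty(J_b(F)))$, and also for Bernstein-Zelevinsky duality on compact objects of $\D(\Bun_G)$. The latter commutes with Hecke operators, and $\DD j_{b!}\simeq j_{b!}\DD$ for basic $b$.

\begin{definition}
Applying $j_{b'}^*\DD$ to the counit $j_{b'!}R_\mu(\pi)\to T_\mu j_{b!}\pi$ gives a map
\[ \theta:R_\mu(\DD\pi)\longrightarrow \DD R_\mu(\pi) \]
of complexes of $J_{b'}(F)\times W_E$-modules, where $W_E$ acts contragrediently on the target. We say that \emph{duality holds for $(\pi,\mu)$} if $\theta$ is an isomorphism.
\end{definition}

Building on results of Fargues \cite{Fa} and Mieda \cite{M}, Hamann \cite[Theorem 1.1]{Ham} proved duality for supercuspidal representations of $G$ and of $J_b$, when $\mu$ is minuscule and $B(G,\mu)$ is Hodge-Newton reducible. The isomorphism constructed there is $\theta$. Wu \cite[Corollary 1.6]{Wu} recently removed the minuscule hypothesis. Duality also holds when the Fargues-Scholze parameter $\phi_\pi$ is supercuspidal, since sheaves with such a parameter have no non-basic stalks \cite[Section X.2]{FS}.

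Hodge-Newton reducibility is a strong restriction. By \cite[Theorem 3.3]{GHN} (see also \cite[Section 4]{CFS}), it is equivalent to
\begin{equation}\label{minute}
\langle\omega_i,\mu\rangle\le 1\quad\text{for all } i.
\end{equation}
In this note we ask, for a given $\pi$, for which $\mu$ duality holds. We replace the right side of \eqref{minute} by an invariant of $\pi$.

\begin{definition}
For $A\in\D(\Bun_G)$, put $e_i(A)=\sup\{y:\CT_i^yA\neq0\}$, with $\sup\emptyset=-\infty$. The \emph{thresholds} of $\pi$ are the numbers $d_i(\pi)=-e_i(j_{b!}\pi)$.
\end{definition}

Our main theorem is the following.

\begin{theorem}\label{main}
Let $b$ be basic and let $\pi$ be an irreducible supercuspidal representation of $J_b(F)$. Then $d_i(\pi)\in (c_i(b)+\mathbb{Z}_{\ge0})\cup\{\infty\}$, and $d_i(\pi)=\infty$ unless a conjugate of $\phi_\pi$ factors through ${}^LM_i$. For any dominant $\mu$, consider the conditions:
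\begin{enumerate}
\item[(a)] $\langle\omega_i,\mu\rangle\le d_i(\pi)$ for all $i$;
\item[(b)] all non-basic stalks of $T_\mu j_{b!}\pi$ vanish;
\item[(c)] duality holds for $(\pi,\mu)$.
\end{enumerate}
Then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}$. All three conditions are equivalent under any one of the following assumptions:
\begin{enumerate}
\item[(i)] the identity component of the centralizer $S=Z_{\hat G}(\phi_\pi)$ is a torus;
\item[(ii)] duality holds for $(\pi,\mu')$ whenever $V_{\mu'}$ occurs in $V_\mu^\vee\otimes V_\mu$;
\item[(iii)] the categorical local Langlands conjecture \cite[Conjecture X.1.4]{FS} holds for $G$.
\end{enumerate}
In particular, by \textup{(ii)}, duality holds for every $\mu$ if and only if $\CT_i(j_{b!}\pi)=0$ for every $i$.
\end{theorem}

\begin{remark}
The best possible statement would be that (a) and (c) are always equivalent. When neither (i) nor (ii) applies, we prove this only conditionally, through (iii). The other assertions of the theorem are unconditional. Our negative results concern the natural map $\theta$, not the existence of an abstract isomorphism.
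\end{remark}

We sketch the proof. A sheaf lives on the semistable locus exactly when its constant terms vanish in positive degree, and $T_\mu$ raises the top degree of $\CT_i$ by exactly $\langle\omega_i,\mu\rangle$. This gives $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}$, and $\mathrm{(b)}\Rightarrow\mathrm{(c)}$ is Hamann's argument. The converse is harder, because (c) directly gives only that the non-basic part $C$ of $T_\mu j_{b!}\pi$ is a direct summand. If $C\ne0$, we show in each of the three cases that some Hecke translate of $C$ has a supercuspidal direct summand. To exclude this, we use the diagonal of $\Bun_G$ to construct a trace on compact sheaves, which plays the role of the formal degree. Its vanishing is preserved by Hecke operators, and it separates non-basic finite sheaves from supercuspidal ones.

The lower bounds on $d_i(\pi)$ already show that \eqref{minute} is needed only for those $i$ such that $\phi_\pi$ factors through ${}^LM_i$ (Corollary \ref{param}). This gives new cases of duality at non-supercuspidal parameters, for example for unitary groups of arbitrary signature.

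For $G=\GL_n$, assumption (i) always holds and we can compute the thresholds. Here $i\in\{1,\dots,n-1\}$ and $M_i=\GL_i\times\GL_{n-i}$. The Jacquet-Langlands transfer of $\pi$ to $\GL_n(F)$ is a generalized Steinberg representation $\St_s(\tau)$, where $n=rs$ and $\tau$ is a supercuspidal representation of $\GL_r(F)$.

\begin{theorem}\label{gln}
Let $G=\GL_n$, let $b$ be basic with $\deg\mathcal{E}_b=m$, and let $\pi$ be an irreducible supercuspidal representation of $J_b(F)$, with $r$ and $s$ as above. Then $d_i(\pi)=\infty$ if $r\nmid i$, and
\[ d_{kr}(\pi)=\frac{km}{s}-\Big\lfloor \frac{km}{s}\Big\rfloor\qquad(0<k<s). \]
Duality holds for $(\pi,\mu)$ if and only if one of the following is true:
\begin{enumerate}
\item $s=1$, or $\mu$ is central;
\item $\mu\equiv(1,0,\dots,0)$ modulo central cocharacters, and $m\equiv-1\pmod s$;
\item $\mu\equiv(0,\dots,0,-1)$ modulo central cocharacters, and $m\equiv1\pmod s$.
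\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Take the local Shimura datum with $\mu=(1^d,0^{n-d})$ and $2\le d\le n-2$. Duality holds for a supercuspidal representation of $J_b(F)$ exactly when its transfer to $\GL_n(F)$ is supercuspidal. For example, it fails for $(n,d)=(5,2)$ and the trivial representation. Some failure outside the Hodge-Newton reducible case was anticipated in \cite{Ham}.
\item Hamann-Hansen-Scholze \cite{HHS} and Takaya \cite{Tak} conjecture that all constant terms of $j_{b!}\pi$ vanish only if $\phi_\pi$ is supercuspidal. Takaya studies this for $\GL_n$ and $\mathrm{GSp}_4$ using Hecke operators. By Theorem \ref{main}, it amounts to saying that duality fails for some $\mu$ whenever $\phi_\pi$ is not supercuspidal.
\item Bertoloni Meli and Koshikawa \cite{BMK} define basic and cuspidal coherent sheaves on the stack of $L$-parameters by conditions parallel to Lemma \ref{cass}. They describe the cuspidal ones by a polytope of weights. We view (a) as an automorphic counterpart of that description, but do not use their results.
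\item Lemma \ref{cass} collects standard facts. Proposition \ref{filt} is a version of a computation going back to Braverman-Gaitsgory \cite{BG}, which also underlies \cite[Theorem IX.7.2]{FS}; a full treatment on $\Bun_G$ is announced in \cite{HHS}. The comparison of the $!$- and $*$-pushforwards along the diagonal is borrowed from the pseudo-identity functors of Drinfeld-Gaitsgory \cite{DG}.
\end{enumerate}
\end{remark}

Section 2 contains the proof of Theorem \ref{main}. In Section 3 we derive the criterion in terms of $L$-parameters and prove Theorem \ref{gln}.

\section{Proof of the Main Theorem}
We will use the following known results.
\begin{itemize}
\item[(F1)] \cite[Section VII.7, Theorem IX.2.2]{FS}. The functor $T_V$ preserves compact sheaves and finite sheaves, is left and right adjoint to $T_{V^\vee}$, and commutes with $\DD$. For compact $K$ we have
\[\RHom(K,A)\simeq R\Gamma_c(\Bun_G,\DD K\otimes A).\]
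Here $R\Gamma_c(\Bun_G,-)$ is left adjoint to pullback from the point, because the dualizing complex of $\Bun_G$ is trivial \cite[Proposition 1.1]{HI}. Exterior products of compact objects are compact and satisfy the K\"unneth formula.
\item[(F2)] \cite[Corollary X.1.3, Theorem IX.7.2]{FS}. The Hecke action on compact objects extends to an action of perfect complexes on the stack $Z^1(W_F,\hat G)/\hat G$. A semisimple parameter $\phi$ defines a maximal ideal $\mathfrak{m}_\phi$ in the ring of functions on this stack. We say that a finite sheaf \emph{has parameter $\phi$} if $\mathfrak{m}_\phi$ acts nilpotently on it. Every finite sheaf is a finite direct sum of such sheaves, and $T_V$ preserves parameters. For irreducible $\sigma$, the parameter of $j_{b!}\sigma$ is the composite of $\phi_\sigma$ with a fixed unramified twist of the embedding ${}^LJ_b\to{}^LG$. The twist is trivial for basic $b$.
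\item[(F3)] \cite[Theorem 1.2.1]{HHS}, \cite[Theorem 2]{Tak}. The functor $\CT_i$ has a left adjoint, the Eisenstein functor of the opposite parabolic, which preserves compact objects and is compatible with parameters. If $A$ is finite, then $\CT_iA$ is finite on each connected component. By adjunction, if $A$ has parameter $\phi$, then every parameter occurring in $\CT_iA$ becomes $\phi$ after composition with ${}^LM_i\to{}^LG$.
\end{itemize}

We begin by reading off the support of a sheaf from its constant terms. Call an $M_i$-bundle $\mathcal{F}$ \emph{positive} if all slopes of $\mathcal{F}\times^{M_i}\mathrm{Lie}\,U_i$ are positive. This implies $\deg_i\mathcal{F}>0$.

\begin{lemma}\label{cass}
Let $A\in\D(\Bun_G)$.
\begin{enumerate}
\item The stalk of $\CT_iA$ at a positive bundle $\mathcal{F}$ is the stalk of $A$ at $\mathcal{F}\times^{M_i}G$, up to a shift and an unramified twist.
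\item All non-basic stalks of $A$ vanish if and only if $e_i(A)\le0$ for all $i$.
\item Let $b$ be basic. If $J_b$ has a parabolic subgroup of type $i$, then $\CT_i^0(j_{b!}Y)$ is the normalized Jacquet module of $Y$, extended by zero from a basic stratum. Otherwise it is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Bundles with positive slopes have no $H^1$. It follows that $\mathfrak{p}$ identifies the preimage under $\mathfrak{q}$ of the stratum of $\mathcal{F}$ with the stratum of $\mathcal{F}\times^{M_i}G$ (see \cite[Lemma 2.11]{Wu}). The fiber of $\mathfrak{q}$ is the classifying stack of an iterated extension of positive Banach-Colmez spaces. So $\mathfrak{q}_!$ only contributes a shift and a power of the modulus character \cite{HI}.

(2) Every $P_i$-reduction of a semistable bundle has $\deg_i\le0$, which gives one direction. Conversely, suppose $A$ has a non-zero stalk at an unstable bundle $\mathcal{E}$. The dominant Harder-Narasimhan vector of $\mathcal{E}$ is positive on some orbit $i$, hence on all roots of $U_i$. The Harder-Narasimhan reduction splits, so $\mathcal{E}$ is induced by a positive $M_i$-bundle. By (1), $e_i(A)>0$.

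(3) Consider a $P_i$-reduction of $\mathcal{E}_b$ with $\deg_i=0$. Its $M_i$-bundle is semistable, since otherwise its Harder-Narasimhan reduction would destabilize $\mathcal{E}_b$. Its slope is then central in $G$. Such reductions therefore come from parabolic subgroups $Q\subset J_b$ of type $i$. If $L$ is the Levi quotient of $Q$, the correspondence restricts to $[*/J_b(F)]\leftarrow[*/Q(F)]\to[*/L(F)]$, which computes the Jacquet module (see \cite[Sections 2.1 and 2.3]{Tak}).
\end{proof}

Next we follow the constant terms through a Hecke operator. If $W$ is a representation of $\hat M_i$ with a central character, then $\omega_i$ takes a single value $x(W)$ on the weights of $W$.

\begin{proposition}\label{filt}
Let $V\in\Rep(\hat G)$ and $A\in\D(\Bun_G)$. Then $\CT_i^yT_VA$ has a finite filtration whose graded pieces are shifts of
\[ T_W\,\CT_i^{\,y-x(W)}A, \]
where $W$ runs through the $Z(\hat M_i)$-isotypic components of $V$. If $G$ is split, these identifications are $W_F$-equivariant once the piece indexed by $W$ is twisted by $|\cdot|^{c\,x(W)}$, for a constant $c\in\mathbb{Q}$ independent of $A$ and $V$.
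\end{proposition}
\begin{proof}
Write $P=P_i$ and $M=M_i$. For $H\in\{G,P,M\}$, let $\Hck_H$ be the stack of modifications $\mathcal{E}\dashrightarrow\mathcal{E}'$ of $H$-bundles at one leg, with the leg taken over a splitting field of $G$. Let $Z$ classify a point of $\Hck_G$ together with a $P$-reduction of $\mathcal{E}'$. By base change, $\mathfrak{q}_!\mathfrak{p}^*T_VA$ is the $!$-pushforward from $Z$ of $A\otimes\mathcal{S}_V$, where $A$ is pulled back through $\mathcal{E}$.

The map $\Hck_P\to Z$ is locally modelled on the map $\Gr_P\to\Gr_G$ of affine Grassmannians. It therefore stratifies $Z$ by semi-infinite orbits, indexed by $\pi_1(M)=X^*(Z(\hat M))$ \cite[Section VI.3]{FS}. Only finitely many strata meet the support of $\mathcal{S}_V$. Excision gives a finite filtration whose graded pieces are the pushforwards from these strata.

To compute them, factor the projection from $\Hck_P$ through
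\[ f:\Hck_P\to\Bun_P\times_{\Bun_M}\Hck_M,\qquad(\mathcal{E}_P\dashrightarrow\mathcal{E}'_P)\mapsto(\mathcal{E}_P,\ \mathcal{E}_M\dashrightarrow\mathcal{E}'_M). \]
This is a base change of $L^+P\backslash\Gr_P\to L^+P\backslash\Gr_M$. Under geometric Satake, pull-push along $\Gr_G\leftarrow\Gr_P\to\Gr_M$ is restriction from $\hat G$ to $\hat M$, up to a shift and a Tate twist proportional to $x(W)$ \cite[Sections VI.11 and IX.7]{FS}. Since $L^+U_i$ is pro-unipotent and acts trivially on $\Gr_M$, this description holds $L^+P$-equivariantly. So $f_!\mathcal{S}_V$ is the sum of the pullbacks of the $\mathcal{S}_W$, shifted and twisted in this way. The sheaf $A$ is pulled back from the factor $\Bun_P$. By the projection formula and base change, the graded pieces are shifts and twists of $T_W\mathfrak{q}_!\mathfrak{p}^*A$.

Finally, $T_W$ raises $\deg_i$ by $x(W)$. It commutes with twisting by the modulus character, up to twisting the Weil action by a power of $|\cdot|$ proportional to $x(W)$.
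\end{proof}

\begin{corollary}\label{shift}
If $e_i(A)<\infty$, then $e_i(T_\mu A)=e_i(A)+\langle\omega_i,\mu\rangle$.
\end{corollary}
\begin{proof}
For $V=V_\mu$ we have $x(W)\le\langle\omega_i,\mu\rangle$, with equality only for the component $W_0$ containing the highest weight. This gives the inequality $\le$, and settles the case $e_i(A)=-\infty$. Otherwise $e=e_i(A)$ is attained, because $\deg_i$ has discrete image. In degree $e+\langle\omega_i,\mu\rangle$ the only graded piece that can be non-zero is a shift of $T_{W_0}\CT_i^eA$. It is non-zero, since the identity functor is a direct summand of $T_{W_0^\vee}T_{W_0}$.
\end{proof}

We now prepare the converse. The next proposition is its geometric input.

\begin{proposition}\label{negl}
Let $C$ be a finite sheaf whose basic stalks vanish, and let $V\in\Rep(\hat G)$. Then $T_VC$ has no non-zero direct summand of the form $j_{b!}Y$, with $b$ basic and $Y$ a complex with supercuspidal cohomology.
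\end{proposition}
\begin{proof}
\emph{Step 1: a trace.} Put $X=\Bun_G$. The diagonal $\Delta:X\to X\times X$ is representable and separated, so there is a natural map $\gamma:\Delta_!\Lambda\to\Delta_*\Lambda$. For compact $K$ and $K'$, (F1) applied to $G$ and to $G\times G$ gives
\begin{align*}
\RHom(\DD K\boxtimes K',\Delta_!\Lambda)&\simeq R\Gamma_c(X,K\otimes\DD K')\simeq\RHom(K',K),\\
\RHom(\DD K\boxtimes K',\Delta_*\Lambda)&\simeq R\Gamma_c(X,\DD K\otimes K')^*\simeq\RHom(K,K')^*.
\end{align*}
Thus $\gamma$ induces maps
\[\beta_{K',K}:\RHom(K',K)\to\RHom(K,K')^*,\]
which form a morphism of bimodules over the $\Lambda$-linear stable category $\D(X)^\omega$. Such a morphism is the same as a linear form $t$ on the Hochschild homology of $\D(X)^\omega$. For $g:K'\to K$ and $f:K\to K'$ we have $\beta_{K',K}(g)(f)=t([gf])$, where $[gf]$ is the class in $HH_0$.

Call $K$ \emph{negligible} if $\beta_{K',K}$ is zero on cohomology for all compact $K'$. Equivalently, $t([f])=0$ for all $f\in\End(K)$. Shifts and direct summands of negligible objects are negligible.

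\emph{Step 2: if $K$ is negligible, so is $T_VK$.} Let $h,h':\Hck_G\to X$ be the two projections. The base change of $\Delta$ along $1\times h:X\times\Hck_G\to X\times X$ is the graph $\Delta':\Hck_G\to X\times\Hck_G$ of $h$. The sheaf $\mathcal{S}_V$ is universally locally acyclic over $h$. Hence the functor $(1\times h)^*(-)\otimes\mathcal{S}_V$ has the form $\mathcal{H}om(\mathcal{S}',(1\times h)^!(-))$, where $\mathcal{S}'$ is the relative Verdier dual of $\mathcal{S}_V$, and the same holds after any base change \cite[Section IV.2]{FS}. So it commutes with $*$-pushforward as well as with $!$-pushforward, and it carries $\gamma$ to the natural map $\Delta'_!\mathcal{S}_V\to\Delta'_*\mathcal{S}_V$.

The map $h'$ is proper on the support of $\mathcal{S}_V$. Suppressing the leg from the notation, we conclude that $(1\boxtimes T_V)\gamma$ is the natural map
\[ (h,h')_!\mathcal{S}_V\to(h,h')_*\mathcal{S}_V. \]
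Inverting modifications exchanges $\mathcal{S}_V$ and $\mathcal{S}_{V^\vee}$, so the same computation identifies this map with $(T_{V^\vee}\boxtimes1)\gamma$. By (F1), the arrows $\beta_{K',T_VK}$ and $\beta_{T_{V^\vee}K',K}$ are therefore isomorphic, which proves the claim.

\emph{Step 3: the universal unramified twist of $C$ is negligible.} Let $G\to T_0$ be the maximal split torus quotient and put $\Xi=T_0(F)/T_0(F)^1$. Place the representation $\Lambda[\Xi]$ on each component $[*/T_0(F)]$ of $\Bun_{T_0}$, and let $\mathcal{L}$ be the pullback to $X$. The center of $G(F)$ has image of finite index in $\Xi$. Hence the stalks of $K=C\otimes\mathcal{L}$ have finitely generated cohomology, and $K$ is compact.

Let $f\in\End(K)$. It preserves the excision filtration of $K$, and classes in $HH_0$ are additive along filtrations. So $[f]$ is the sum, over finitely many non-basic $a\in B(G)$, of the images under $j_{a!}$ of the classes
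\[ [j_a^*f]\in HH_0(\D(J_a(F))^\omega)=\mathcal{H}_a/[\mathcal{H}_a,\mathcal{H}_a], \]
where $\mathcal{H}_a$ is the Hecke algebra of $J_a(F)$. Since $a$ is not basic, there is a central element $z\in J_a(F)$ which lies outside $J_a(F)^1$ and has trivial image in $\Xi$. Since $j_a^*C$ has finite length, some non-zero polynomial $Q$ satisfies $Q(z)=0$ on $j_a^*C$, and hence on $j_a^*K$. Thus $Q(z)[j_a^*f]=0$.

The cocenter of $\mathcal{H}_a$ is graded by the lattice $J_a(F)/J_a(F)^1$, and $z$ acts on it by an automorphism of non-zero degree. So $Q(z)$ is injective on the cocenter, and $[j_a^*f]=0$. Hence $[f]=0$, and $K$ is negligible.

\emph{Step 4: conclusion.} Suppose that $j_{b!}Y\ne0$ is a summand of $T_VC$ as in the statement. Over a geometric leg we have $h^*\mathcal{L}\simeq h'^*\mathcal{L}$, so $T_VK\simeq T_VC\otimes\mathcal{L}$. By Steps 2 and 3, $j_{b!}(Y\otimes\Lambda[\Xi])$ is negligible.

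Put $J=J_b(F)$. The complex $Y\otimes\Lambda[\Xi]$ is a finite sum of copies of $\text{c-Ind}_{J^1}^J(Y|_{J^1})$. Supercuspidal representations of finite length are finitely generated and projective over $J^1$. So this complex is a sum of shifts of finitely generated projective representations of $J$. Hence $j_{b!}\Pi$ is negligible for some non-zero finitely generated projective $\Pi$.

On the open substack $[*/J\times J]$, the map $\gamma$ is the inclusion of $C_c^\infty(J)$ into the space of smooth vectors of $C^\infty(J)$. The map $\beta_{j_{b!}\Pi,j_{b!}\Pi}$ is obtained from it by applying $\Hom_{J\times J}(\DD\Pi\boxtimes\Pi,-)$, and $\DD\Pi$ is again a projective representation. So this map is injective on $\End(\Pi)\neq0$, a contradiction.
\end{proof}

We also need an algebraic lemma. In it, modules are right modules, and $V$ and $W$ are finite-dimensional representations.

\begin{lemma}\label{alg}
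Let a possibly disconnected reductive group $H$ act algebraically on an associative $\Lambda$-algebra $\mathcal{R}$, with finite multiplicities and with $\mathcal{R}^H=\Lambda$. Assume that $H^\circ$ is a torus, or that $\mathcal{R}$ is finite over a finitely generated central subalgebra. Let $N\ne0$ be a direct summand of the $H$-equivariant module $V\otimes\mathcal{R}$. Then $\mathcal{R}$ is an equivariant direct summand of $W\otimes N$ for some $W\in\Rep(H)$.
\end{lemma}
\begin{proof}
Let $\mathfrak{t}$ be the image of the evaluation map $\Hom_{\mathcal{R}}(N,\mathcal{R})\otimes N\to\mathcal{R}$. It is an $H$-stable two-sided ideal. It suffices to show that $\mathfrak{t}=\mathcal{R}$. Indeed, $W\otimes N\to\mathcal{R}$ is then onto for some finite-dimensional subrepresentation $W\subset\Hom_{\mathcal{R}}(N,\mathcal{R})$, and an $H$-invariant lift of $1$ splits this map.

Suppose that $H^\circ$ is a torus. Then $\mathcal{R}$ and $N$ are graded by $X^*(H^\circ)$, and $\mathcal{R}_0$ is finite-dimensional. As a graded module, $V\otimes\mathcal{R}$ is a finite sum of degree shifts of modules $\epsilon\mathcal{R}$, with $\epsilon\in\mathcal{R}_0$ a primitive idempotent. Their graded endomorphism rings $\epsilon\mathcal{R}_0\epsilon$ are local. By the Krull-Schmidt theorem one of them is a summand of $N$, so $\mathfrak{t}$ contains some $\epsilon$. The image of $\mathfrak{t}\cap\mathcal{R}_0$ in the semisimple algebra $\mathcal{R}_0/\mathrm{rad}\,\mathcal{R}_0$ is thus a non-zero ideal stable under the finite group $H/H^\circ$. Its unit element is invariant. Since the invariants of this algebra are $\Lambda$, that unit is $1$. Hence $\mathfrak{t}$ contains an invertible element.

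Suppose that $\mathcal{R}$ is finite over a finitely generated central subalgebra $\mathcal{O}$. Let $e\in(\End(V)\otimes\mathcal{R})^H$ be a projector onto $N$. Its matrix entries lie in $\mathfrak{t}$, and the sum $u$ of its diagonal entries lies in $\mathcal{R}^H=\Lambda$. Choose a maximal ideal $\mathfrak{n}\subset\mathcal{O}$ with $N/\mathfrak{n}N\neq0$. Computing the trace of $e$ on $V\otimes\mathcal{R}/\mathfrak{n}\mathcal{R}$ gives
\[\dim N/\mathfrak{n}N=u\cdot\dim\mathcal{R}/\mathfrak{n}\mathcal{R}.\]
So $u\in\mathfrak{t}$ is a non-zero scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $A_\pi=j_{b!}\pi$. By Lemma \ref{cass}(2) and (3), $e_i(A_\pi)<0$. The kernel of $\pi_1(M_i)_\Gamma\to\pi_1(G)_\Gamma$ is generated by the class of $\alpha^\vee$ for any $\alpha\in i$, and $\langle\omega_i,\alpha^\vee\rangle=1$. So every $P_i$-reduction of $\mathcal{E}_b$ has $\deg_i\in-c_i(b)+\mathbb{Z}$. This shows that $d_i(\pi)\in(c_i(b)+\mathbb{Z}_{\ge0})\cup\{\infty\}$. The assertion about $\phi_\pi$ follows from (F3).

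Put $A=T_\mu A_\pi$. By Corollary \ref{shift}, $e_i(A)=\langle\omega_i,\mu\rangle-d_i(\pi)$. So $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}$ by Lemma \ref{cass}(2). Now consider the triangle
\begin{equation}\label{tri}
j_{b'!}j_{b'}^*A\to A\to C.
\end{equation}
The sheaf $C$ is finite and its basic stalks vanish. Condition (b) says that $C=0$. The fiber of $\theta$ is $j_{b'}^*\DD C$, so $\mathrm{(b)}\Rightarrow\mathrm{(c)}$.

Conversely, assume (c). Then $\RHom(C,j_{b'!}Y)=R\Gamma_c(\Bun_G,\DD C\otimes j_{b'!}Y)=0$ for all $Y$. Hence \eqref{tri} splits, and $C$ is a direct summand of $A$. Suppose that $C\ne0$. In each of the three cases we contradict Proposition \ref{negl}.

\emph{Case} (i). Let $\phi=\phi_\pi$. Let $\mathcal{C}$ be the full subcategory of the homotopy category consisting of the finite sheaves killed by $\mathfrak{m}_\phi$. It contains $A_\pi$, is stable under Hecke operators, is idempotent complete, and has finite-dimensional Hom spaces. We claim that the action of $\Rep(\hat G)$ on $\mathcal{C}$ extends to an action $*$ of $\Rep(S)$.

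Let $\mathrm{Spec}\,\mathcal{O}$ be the connected component of $Z^1(W_F,\hat G)$ containing $\phi$, and put $Z_\phi=\mathrm{Spec}\,\mathcal{O}/\mathfrak{m}_\phi\mathcal{O}$. Since $\hat G$ is linearly reductive, the equivariant maps $V\otimes\mathcal{O}_{Z_\phi}\to V'\otimes\mathcal{O}_{Z_\phi}$ are the equivariant maps $V\otimes\mathcal{O}\to V'\otimes\mathcal{O}$ taken modulo $\mathfrak{m}_\phi$. Moreover, every equivariant vector bundle on $Z_\phi$ is a summand of some $V\otimes\mathcal{O}_{Z_\phi}$. So (F2) induces an action of these bundles on $\mathcal{C}$. The scheme $Z_\phi$ is the fiber of the invariant-theoretic quotient map that contains the closed orbit $\hat G/S$. By Luna's \'etale slice theorem \cite{Lu}, it admits an equivariant retraction onto $\hat G/S$. Pulling back bundles along this retraction proves the claim.

Let $\mathcal{R}$ be the internal endomorphism algebra of $A_\pi$ for this action. It is the algebra with $S$-action defined by
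\[\Hom_S(W,\mathcal{R})=\Hom(W*A_\pi,A_\pi)\qquad(W\in\Rep(S)).\]
It has finite multiplicities, and $\mathcal{R}^S=\End(\pi)=\Lambda$. The assignment $W*A_\pi\mapsto W\otimes\mathcal{R}$ is a fully faithful $\Rep(S)$-linear functor to equivariant $\mathcal{R}$-modules, and it extends to direct summands. Lemma \ref{alg}, applied to the image of $C$, shows that $A_\pi$ is a summand of some $W*C$. Every $W$ is a summand of the restriction of some $V\in\Rep(\hat G)$. So $A_\pi$ is a summand of $T_VC$, contradicting Proposition \ref{negl}.

\emph{Case} (ii). Put $V=V_\mu$. The triangle \eqref{tri} splits for each $\mu'$ as in (ii), so the counit $j_{b!}j_b^*\to\mathrm{id}$ is a split monomorphism on $T_{V^\vee}A$. The same is then true on its summand $T_{V^\vee}C$. Moreover,
\[ \Hom(\pi,j_b^*T_{V^\vee}C)=\Hom(A,C)\ne0. \]
So the part $Y$ of $j_b^*T_{V^\vee}C$ in the Bernstein block of $\pi$ is non-zero, and $j_{b!}Y$ is a summand of $T_{V^\vee}C$. This contradicts Proposition \ref{negl}.

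\emph{Case} (iii). The conjecture identifies $\D(\Bun_G)^\omega$ with the category of bounded coherent complexes with quasi-compact support on $Z^1(W_F,\hat G)/\hat G$, compatibly with the action in (F2). Define $\mathcal{R}$ as in case (i), with $\hat G$ in place of $S$. Then $\mathcal{R}$ is the algebra of non-equivariant endomorphisms of a bounded coherent complex on $\mathrm{Spec}\,\mathcal{O}$, so it is a finite $\mathcal{O}$-algebra. By Lemma \ref{alg}, $A_\pi$ is again a summand of some $T_VC$, which is impossible.

For the last assertion, suppose that duality holds for all $\mu$. Then (ii) always holds, so (a) holds for all $\mu$, which forces $d_i(\pi)=\infty$ for all $i$. The other direction follows from $\mathrm{(a)}\Rightarrow\mathrm{(c)}$.
\end{proof}

\section{Applications}
We first return to the setting of \cite{Ham}, with $\mu$ not necessarily minuscule.

\begin{corollary}\label{param}
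Let $b\in B(G,\mu)$ be basic, and let $\pi$ be an irreducible supercuspidal representation of $G(F)$ or of $J_b(F)$. Suppose that $\langle\omega_i,\mu\rangle\le1$ for every $i$ such that a conjugate of $\phi_\pi$ factors through ${}^LM_i$. Then there is an equivariant isomorphism
\[ R\Gamma_c(G,b,\mu)[\DD\pi]\simeq\DD\big(R\Gamma_c(G,b,\mu)[\pi]\big). \]
\end{corollary}
\begin{proof}
We check (a). Only the indices $i$ in the statement matter, since $d_i(\pi)=\infty$ for the others. If $\pi$ is a representation of $J_b(F)$, then $c_i(b)\equiv\langle\omega_i,\mu\rangle$ modulo $\mathbb{Z}$. So $0\le\langle\omega_i,\mu\rangle\le1$ gives $\langle\omega_i,\mu\rangle\le c_i(b)\le d_i(\pi)$.

If $\pi$ is a representation of $G(F)$, then $d_i(\pi)\ge c_i(1)=1$. Put $i^*=-w_0(i)$. The Levi subgroups $M_i$ and $M_{i^*}$ are conjugate, so $\langle\omega_i,\mu^{-1}\rangle=\langle\omega_{i^*},\mu\rangle\le1$.
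\end{proof}

By \eqref{minute}, this contains the theorems of Hamann and Wu. The passage to individual cohomology groups in \cite[Section 3]{Ham} uses Hodge-Newton reducibility only through the duality isomorphism. So the conclusion of \cite[Theorem 1.2]{Ham} also holds under the hypothesis of Corollary \ref{param}. Here are two families of examples.
\begin{itemize}
\item Let $G=\mathrm{GSp}_{2n}$ and let $\mu$ be the Siegel cocharacter. For $M_i=\GL_i\times\mathrm{GSp}_{2n-2i}$ we have $\langle\omega_i,\mu\rangle=i/2$. So duality holds whenever $\phi_\pi$ factors through no ${}^LM_i$ with $i\ge3$. The datum is Hodge-Newton reducible only for $n\le2$.
\item Let $G=\mathrm{U}_n$ with $n\ge3$, and let $\mu=(1^d,0^{n-d})$. Suppose that the base change of $\phi_\pi$ is $\phi_0\oplus\chi|\cdot|^{1/2}\oplus\chi|\cdot|^{-1/2}$, where $\chi$ is a conjugate self-dual character and $\phi_0$ is a sum of distinct conjugate self-dual irreducible representations. Then $\phi_\pi$ factors through ${}^LM_i$ only for the stabilizer of an isotropic line, and there $\langle\omega_i,\mu\rangle=\mu_1-\mu_n\le1$. So duality holds in every signature, although the datum is not Hodge-Newton reducible if $n\ge5$ and $2\le d\le n-2$. For odd $n$ and $G$ unramified over $\mathbb{Q}_p$, such supercuspidal $\pi$ exist by \cite{Moe,BMHN}.
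\end{itemize}

For the rest of the paper $G=\GL_n$, with notation as in Theorem \ref{gln}. For inner forms of general linear groups, the Fargues-Scholze parameter is the semisimplified classical one \cite[Theorem 1.0.3]{HKW}. Thus
\[ \phi:=\phi_\pi=\phi_1\oplus\dots\oplus\phi_s,\qquad\phi_t=\phi_\tau|\cdot|^{(s+1)/2-t}, \]
and $S=\mathbb{G}_m^s$ is a torus. For $I\subset\{1,\dots,s\}$, put $\phi_I=\bigoplus_{t\in I}\phi_t$ and write $I^c$ for the complement.

The group $J_b$ is a general linear group over a division algebra of index $n'=n/\gcd(m,n)$. By \cite[B.2]{DKV}, supercuspidality of $\pi$ means that $\mathrm{lcm}(n',r)=n$, that is, $\gcd(m,s)=1$. Moreover, $\pi$ is the only irreducible representation of $J_b(F)$ with parameter $\phi$. Indeed, each block of the supercuspidal support of such a representation has size divisible by both $n'$ and $r$. So there is only one block, and the representation is a supercuspidal with transfer $\St_s(\tau)$.

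Let $A$ be a finite sheaf with parameter $\phi$, and let $I$ be a non-empty proper subset. Write $\CT_{I,a}A$ for the summand of $\CT_{|I|r}A$ on which the first vector bundle has degree $a$ and the parameter is $(\phi_I,\phi_{I^c})$.

Fix a Frobenius element $\Phi\in W_F$. By (F2) and the Cayley-Hamilton theorem, the eigenvalues of $\Phi$ on $T_\std A$ are among those of $\phi(\Phi)$. The eigenvalues of $\phi_t(\Phi)$ have a common absolute value, and these absolute values are distinct for distinct $t$. We may therefore let $T_IA\subset T_\std A$ be the generalized eigenspace for the eigenvalues of $\phi_I(\Phi)$. Finally, let $\std_1$ and $\std_2$ be the standard representations of the two factors of $\hat M_i$.

\begin{lemma}\label{partial}
Up to shifts, $\CT_{I,a}T_IA\simeq T_{\std_1}\CT_{I,a-1}A$ and $\CT_{I,a}T_{I^c}A\simeq T_{\std_2}\CT_{I,a}A$.
\end{lemma}
\begin{proof}
We first check that $c=0$ in Proposition \ref{filt}. Let $A'=j_{1!}(\sigma_1\times\sigma_2)$, where $\sigma_1\boxtimes\sigma_2$ is a unitary supercuspidal representation of $M_i(F)$. The top degree part of $\CT_iT_\std A'$ is a shift of the non-zero sheaf $T_{\std_1}\CT_i^0A'$, twisted by $|\cdot|^{c(1-i/n)}$. All eigenvalues of $\Phi$ on $T_\std A'$ and on $T_{\std_1}\CT_i^0A'$ have absolute value $1$. Hence $c=0$.

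So $\CT_{I,a}T_\std A$ has a $\Phi$-equivariant filtration whose two pieces are shifts of $T_{\std_1}\CT_{I,a-1}A$ and $T_{\std_2}\CT_{I,a}A$. The eigenvalues of $\Phi$ on these pieces come from $\phi_I$ and $\phi_{I^c}$ respectively. Taking generalized eigenspaces gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gln}]
By Theorem \ref{main}, $d_i(\pi)=\infty$ if $r\nmid i$. Tensoring with a line bundle, we may assume that $m\ge0$. Fix $0<k<s$ and put $a_0=\lfloor km/s\rfloor$. Since $km/s\notin\mathbb{Z}$, we have $d_{kr}(\pi)\ge c_{kr}(b)=km/s-a_0$. To prove equality, we must show that $\CT_{kr}(j_{b!}\pi)$ is non-zero on the component of degrees $(a_0,m-a_0)$. We will move the Jacquet module of $\St_s(\tau)$ to this component, and then use a trace to discard the non-basic strata.

\emph{Step 1: a Hecke translate of $\St_s(\tau)$.} Let $I=\{1,\dots,k\}$ and $A_0=j_{1!}\St_s(\tau)$. The Jacquet module of $\St_s(\tau)$ along $P_{kr}$ is an essentially square-integrable representation $\delta$ with parameter $(\phi_I,\phi_{I^c})$. The Jacquet module along $P_{n-kr}$ likewise has an initial segment in its first factor, so its parameter is not $(\phi_{I^c},\phi_I)$. By Lemma \ref{cass},
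\[ \CT_{I,0}A_0=j_{1!}\delta,\qquad\CT_{I,a}A_0=0\ \ (a>0),\qquad\CT_{I^c,a}A_0=0\ \ (a\ge0). \]
Put $A=T_I^{a_0}T_{I^c}^{m-a_0}A_0$. This is a finite sheaf with parameter $\phi$ on the component of degree $m$. Put $W=\std_1^{\otimes a_0}\otimes\std_2^{\otimes(m-a_0)}$. Lemma \ref{partial}, applied to $I$ and to $I^c$, shows that $\CT_{I,a_0}A$ is a shift of $T_Wj_{1!}\delta$, and that
\begin{equation}\label{van}
\CT_{I,a}A=0\ \text{ for } a>km/s,\qquad\CT_{I^c,a}A=0\ \text{ for } a>(s-k)m/s.
\end{equation}

\emph{Step 2: a trace.} Let $j:[*/L(F)]\to\Bun_{M_{kr}}$ be the basic stratum of degrees $(a_0,m-a_0)$. Let $\delta'$ be the Jacquet-Langlands transfer of $\delta$ to $L(F)$, and consider the compact object
\[K=j_!\,\text{c-Ind}_{L(F)^1}^{L(F)}(\delta'|_{L(F)^1}).\]
By \cite[Theorem 1.0.2]{HKW} and smooth duality, the class of $j^*T_Wj_{1!}\delta$ is $(\dim W)[\delta']$ plus a virtual representation whose character vanishes on the regular elliptic set. The Euler characteristic of $\RHom_{L(F)^1}(\delta',-)$ is a sum of Euler-Poincar\'e pairings with unramified twists of $\delta'$. These agree with the elliptic pairings of characters \cite[Theorem III.4.21]{SS}, for which discrete series are orthonormal. Hence $\RHom(K,\CT_{I,a_0}A)$ has non-zero Euler characteristic.

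The functor $\RHom(K,-)$ only detects parameters which are unramified twists of $(\phi_I,\phi_{I^c})$. Exactly two such twists have sum $\phi$, namely $(\phi_I,\phi_{I^c})$ and $(\phi_{I'},\phi_{I'^c})$, where $I'=\{s-k+1,\dots,s\}$. The central element $z=(\varpi,1)\in L(F)$ acts on irreducible representations with these two parameters by scalars $w$ and $w'$, and $|w|\ne|w'|$. For a finite sheaf $A'$ on $\Bun_G$, define
\[ \lambda(A')=\sum_u(-1)^u\,\mathrm{tr}\big(z-w'\mid\mathrm{Ext}^u(K,\CT_{kr}A')\big). \]
This is additive in triangles. By (F3), $\lambda(A)$ is $w-w'$ times the Euler characteristic above. So $\lambda(A)\neq0$.

\emph{Step 3: the non-basic strata do not contribute.} Let $\sigma$ be an irreducible constituent of the stalk of $A$ at a non-basic point $b_1$. We claim that $\lambda(j_{b_1!}\sigma)=0$. The group $J_{b_1}$ has $g\ge2$ factors, which we order by decreasing slope. Let $\eta=(\eta_1,\dots,\eta_g)$ run through the torus of its unramified characters, each $\eta_t$ being viewed as a character of $F^\times$ through the reduced norm. By (F2), the parameter of $j_{b_1!}(\sigma\otimes\eta)$ is $\bigoplus_t\phi_{I_t}\eta_t$, for a partition $I_1,\dots,I_g$ of $\{1,\dots,s\}$. If $g=2$, then Lemma \ref{cass}(1) gives $\CT_{I_1,a}A\neq0$ for some $a>|I_1|m/s$. By \eqref{van}, the partition is therefore not $\{I,I^c\}$.

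Let $K'$ be the image of $K$ under the left adjoint of $\CT_{kr}$, which is compact by (F3). By (F1), the complex
\[ \mathcal{P}_\eta=\RHom\big(K,\CT_{kr}j_{b_1!}(\sigma\otimes\eta)\big)=\RHom\big(K',j_{b_1!}(\sigma\otimes\eta)\big) \]
is the $J_{b_1}(F)$-homology of $j_{b_1}^*\DD K'\otimes\sigma\otimes\eta$, up to a fixed shift and twist. Represent $j_{b_1}^*\DD K'$ by a bounded complex of finitely generated projectives, and represent $z$ by a chain map. The alternating traces of $1$ and of $z$ on $\mathcal{P}_\eta$ then become traces of fixed elements of the Hecke algebra on $\sigma\otimes\eta$. So $\lambda(j_{b_1!}(\sigma\otimes\eta))$ is a regular function of $\eta$, and the Euler characteristic $N$ of $\mathcal{P}_\eta$ is constant.

Now restrict to the Zariski dense set of $\eta$ with $|\eta_t(\varpi)/\eta_{t'}(\varpi)|\notin q^{\mathbb{Z}}$ for all $t\neq t'$. If $\mathcal{P}_\eta=0$ for all such $\eta$, the claim follows. If $\mathcal{P}_\eta\neq0$, then by (F3) the parameter $\bigoplus_t\phi_{I_t}\eta_t$ is the sum of an unramified twist of $\phi_I$ and an unramified twist of $\phi_{I^c}$. By the choice of $\eta$, each of these two segments lies in a single $\phi_{I_t}\eta_t$. So $g=2$, and the partition consists of two intervals of lengths $k$ and $s-k$.

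Since the partition is not $\{I,I^c\}$, it is $\{I',I'^c\}$, and $2k\ne s$. Let $t$ be the index with $I_t=I'$. The only parameter contributing to $\mathcal{P}_\eta$ has first component $\phi_{I'}\eta_t$, so the only eigenvalue of $z$ on $\mathcal{P}_\eta$ is $w'\eta_t(\varpi)^{kr}$. Therefore
\[ \lambda(j_{b_1!}(\sigma\otimes\eta))=Nw'\big(\eta_t(\varpi)^{kr}-1\big) \]
on a dense set, and hence everywhere. Taking $\eta=1$ proves the claim.

It follows that $\lambda(j_{b!}j_b^*A)=\lambda(A)\neq0$. Every constituent of $j_b^*A$ has parameter $\phi$, and so is isomorphic to $\pi$. Thus $\lambda(j_{b!}\pi)\ne0$, which proves the formula for $d_{kr}(\pi)$.

\emph{Step 4: the list.} Since $S$ is a torus, duality is equivalent to (a). This holds if $s=1$ or $\mu$ is central, so assume that neither is the case. We have
\[ n\langle\omega_{kr},\mu\rangle=\sum_{t=1}^{n-1}(\mu_t-\mu_{t+1})\min(t,kr)\big(n-\max(t,kr)\big). \]
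The coefficient of $\mu_t-\mu_{t+1}$ is at least $r$, with equality only for $(t,k)=(1,s-1)$ or $(t,k)=(n-1,1)$. Choose $k$ with $km\equiv1\pmod s$. Then $d_{kr}(\pi)=1/s$, so (a) forces the sum to be at most $r$. Hence exactly one difference $\mu_t-\mu_{t+1}$ is non-zero, it equals $1$, and $(t,k)$ is one of these two pairs. This is case (2) or case (3).

Conversely, in case (2) we have $\langle\omega_{kr},\mu\rangle=1-k/s=d_{kr}(\pi)$ for all $k$. In case (3) we have $\langle\omega_{kr},\mu\rangle=k/s=d_{kr}(\pi)$ for all $k$. So (a) holds in both cases.
\end{proof}

\end{document}
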